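# Weak solutions without defect measure for the non-isothermal Navier–Stokes–Cahn–Hilliard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the two-phase flow model of Eleuteri, Rocca and Schimperna with constant heat capacity and conductivity, Lasarzik constructed measure-valued solutions. We prove that in two and three dimensions there are global weak solutions with no defect measure, and that they conserve the total energy. The proof rests on a new weighted entropy estimate, obtained from a self-improving Hardy inequality. We also prove weak–strong uniqueness without the earlier compatibility conditions between heat capacity and conductivity.

## 1. Setting and results

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain, $\Omega_T=\Omega\times(0,T)$, and $Du$ the symmetric gradient. We consider

$$
\begin{aligned}
&u_t+\operatorname{div}(u\otimes u)+\nabla p=\operatorname{div}\big(\nu(\theta)Du-\nabla\varphi\otimes\nabla\varphi\big),\qquad \operatorname{div}u=0,\\
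&\varphi_t+u\cdot\nabla\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+F'(\varphi)-\theta,\\
&\theta^\delta(\theta_t+u\cdot\nabla\theta)+\theta\Delta\mu-\operatorname{div}(\kappa(\theta)\nabla\theta)=\nu(\theta)|Du|^2+|\nabla\mu|^2,
\end{aligned}\tag{1}
$$

with $u=0$ and $\partial_n\varphi=\partial_n\mu=\partial_n\theta=0$ on $\partial\Omega$. The viscosity is continuous with $0<\nu_*\le\nu\le\nu^*$. The conductivity is $\kappa(\theta)=\kappa_0+\kappa_1\theta^\beta$ with $\kappa_0>0$, $\kappa_1\ge0$.

The *constant-coefficient case* is $\delta=0$, $\kappa_1=0$. There a general interface parameter $\varepsilon$ and heat capacity $c$ reduce to (1) on measuring $x$, $t$, $\varphi$ and $(\theta,\mu)$ in the units $(\varepsilon/c^2)^{1/4}$, $c^{-2}$, $c$ and $c^2\sqrt\varepsilon$.

Put $Q(\theta)=\theta^{1+\delta}/(1+\delta)$. Let $\sigma(\theta)=\log\theta$ if $\delta=0$ and $\sigma(\theta)=\theta^\delta/\delta$ otherwise. With $\ell=\log\theta$, the entropy, its production and the energy are

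$$
s=\varphi+\sigma(\theta),\qquad \Sigma=\kappa|\nabla\ell|^2+\frac{\nu|Du|^2+|\nabla\mu|^2}{\theta},\qquad
E=\int_\Omega\tfrac12|u|^2+\tfrac12|\nabla\varphi|^2+F(\varphi)+Q(\theta).
$$

We write $\|\cdot\|_q$ for the $L^q$ norm, and $\|\cdot\|$, $(\cdot,\cdot)$ for the $L^2$ norm and product.

**Definition.** A *measure-valued solution* on $(0,T)$ consists of $u\in C_w([0,T];L^2_\sigma)$, $\varphi\in C_w([0,T];H^1)$, $\mu\in L^2(0,T;W^{1,1})$, $\theta>0$, and a bounded weakly measurable family $m(t)$ of positive semidefinite matrix-valued measures on $\overline\Omega$. We require that

- $Q(\theta),\sigma(\theta),F(\varphi),F'(\varphi)\in L^\infty(0,T;L^1)$ and $\ell\in L^2(0,T;H^1)$;
- the extension of $u$ by zero has $Du\in L^1(\mathbb R^d\times(0,T))$;
- $\Sigma,\ su,\ \kappa\nabla\ell\in L^1(\Omega_T)$.

For a.e. $t$, with the initial data inserted at time $0$, we further require

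$$\Big[\int u\cdot\xi\Big]_0^t=\int_0^t\!\!\int u\cdot\xi_t+(u\otimes u+\nabla\varphi\otimes\nabla\varphi+m-\nu Du):\nabla\xi,\tag{2}$$

$$\Big[\int\varphi\zeta\Big]_0^t=\int_0^t\!\!\int\varphi\zeta_t+(\varphi u-\nabla\mu)\cdot\nabla\zeta,\tag{3}$$

$$\int\nabla\varphi\cdot\nabla\zeta=\int(\mu+\theta-F'(\varphi))\zeta,\tag{4}$$

$$\Big[\int s\zeta\Big]_0^t\ge\int_0^t\!\!\int s(\zeta_t+u\cdot\nabla\zeta)-\kappa\nabla\ell\cdot\nabla\zeta+\Sigma\zeta\qquad(\zeta\ge0),\tag{5}$$

$$E(t)+\tfrac12\operatorname{tr}m(t)(\overline\Omega)\le E(0).\tag{6}$$

The test functions belong to $C^1(\overline{\Omega_T})$, with $\operatorname{div}\xi=0$ and $\xi|_{\partial\Omega}=0$. A *weak solution* is one with $m=0$.

This is the formulation of [L], up to the choice of function spaces. The class in [L] also lists $u\in L^2(0,T;H^1)$. For constant coefficients the estimates there control $Du$ only slightly better than in $L^1$, and we neither claim nor use an $H^1$ bound.

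### Previously known results

- Eleuteri, Rocca and Schimperna [ERS1] introduced (1). They obtained weak solutions for $d=3$, $\delta\in(1/2,1)$ and $\beta\ge2$, with slip boundary conditions.
- On the two-dimensional torus, strong solutions exist for $\delta=0$ and $\beta\ge2$ [ERS2]. See [EGS] for regularity and uniqueness.
- Lasarzik [L, Theorem 2.3] constructed measure-valued solutions for $\delta\in[0,1)$ and $2\delta\le\beta\le2$, with the constant-coefficient case as the main motivation. He obtained $m=0$ when
$$\delta>\tfrac d2\big(\tfrac d2-\beta\big).\tag{7}$$
This excludes constant coefficients in every dimension.
- Weak–strong uniqueness is proved in [L, Theorem 2.4] for $4\delta\le\beta\le2-2\delta$. As remarked there, for $\kappa_0>0$ the proof needs $\delta=0$ or an assumed positive lower bound on the weak temperature.

Defect measures also remain in the existence theory of related models [CMT, BF].

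### New results

**Theorem 1.** *Let $d\in\{2,3\}$, $\delta=0$, and let $\kappa>0$ be constant. Let $F\in C^1(\mathbb R)$ be bounded below with $|F'(y)|\le C(1+|y|^\gamma)$, where $\gamma=4$ if $d=3$, and $\gamma\in[4,\infty)$ is arbitrary if $d=2$. Let $u_0\in L^2_\sigma$, $\varphi_0\in H^1$, and $\theta_0>0$ with $\theta_0,\log\theta_0\in L^1$.*

*Then there is $(u,\varphi,\mu,\theta)$ on $\Omega\times(0,\infty)$ which is a weak solution on every $(0,T)$. It satisfies $E(t)=E(0)$ for a.e. $t$, and*

$$\int_{\Omega_T}\theta\,(1+|\varphi|+\ell_+)^{1+1/1000}<\infty\qquad\text{for all }T<\infty.$$

This includes the double-well potential $F(y)=(y^2-1)^2$. No smallness is assumed.

**Theorem 2.** *Let $d\ge2$, $\delta\in[0,1]$, $\beta\in[0,2]$ and $\nu\in C^1$. Let $F\in C^{2,1}_{\rm loc}$ satisfy $F''\ge-\lambda$ for some $\lambda>0$ and $|F'|\le C(1+|F|)$. Suppose (1) has a solution $(\tilde u,\tilde\varphi,\tilde\mu,\tilde\theta)\in C^2(\overline{\Omega_T})$ with $\tilde\theta>0$. Then every measure-valued solution with the same data coincides with it and has $m=0$.*

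Section 7 adds a short argument that weakens (7) to $\max\{\beta,\delta\}>(d-2)/2$.

The idea for Theorem 1 is to multiply the entropy equation by a power of $s$ slightly larger than $2$. The resulting quadratic form is close to $\int s^2|\nabla\ell|^2-2s\nabla s\cdot\nabla\ell$, which has no pointwise sign. However, $\varphi$ is the potential of the *positive* function $\theta$ up to a bounded error. We show that this makes the form coercive, up to lower-order terms, when $d\le3$.

## 2. A self-improving Hardy inequality

Let $\mathcal C(w)=\iint\frac{w(x)w(y)}{4\pi|x-y|}\,dx\,dy$. For general $w$ one has only $\|w\|^4\le\|\nabla w\|^2\mathcal C(w)$. Positivity improves the constant, and the size of the improvement matters below.

**Lemma 3.** *If $0\le w\in H^1(\mathbb R^3)$ has compact support, then $\frac83\|w\|^4\le\|\nabla w\|^2\,\mathcal C(w)$.*

*Proof.* By mollification we may assume $w$ is smooth. First let $0\le w\in C_c^\infty(\mathbb R)$. Put $W_-(t)=\int_{-\infty}^tw$, $W_+(t)=\int_t^\infty w$, $y=W_+-W_-$ and $q=W_-W_++\epsilon$. Then $y'=-2w$ and $q'=wy$. Integrating the derivative of $w^3y/q$ gives

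$$2\int\frac{w^4}{q}=\int 3w'\,\frac{w^2y}{q}-\Big(\frac{w^2y}{q}\Big)^2\le\frac94\int w'^2 .$$

Apply Cauchy–Schwarz on $\operatorname{supp}w$ and let $\epsilon\to0$:

$$\Big(\int w^2\Big)^2\le\frac98\int w'^2\int W_-W_+,\qquad \int W_-W_+=\int_0^\infty r\int w(t)w(t+r)\,dt\,dr .$$

In $\mathbb R^3$, apply this on each line parallel to a unit vector $\omega$. Taking square roots and integrating over the lines gives

$$\|w\|^2\le\sqrt{9/8}\,\|\partial_\omega w\|\Big(\int_0^\infty r\int w(x)w(x+r\omega)\,dx\,dr\Big)^{1/2}.$$

The mean of $\|\partial_\omega w\|^2$ over $\omega\in S^2$ is $\frac13\|\nabla w\|^2$, and the mean of the bracket is $\mathcal C(w)$. Cauchy–Schwarz in $\omega$ finishes the proof. ∎

**Lemma 4.** *Let $B\subset\mathbb R^3$ be a ball and $\log V\in H^1\cap L^\infty(B)$. Assume $\int_BVU^2\le b\|\nabla U\|^2$ for all $U\in\dot H^1(\mathbb R^3)$. If $0\le\psi\in H^1\cap L^\infty$ has compact support in $B$, then*

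$$\frac{8}{3\sqrt e\,b}\int V\psi^2\le\|\nabla\psi\|^2+\frac12\|\psi\nabla\log V\|^2 .$$

*Proof.* Let $0\le w\in H^1$ be supported in $B$, and let $U$ be its Newton potential. Then

$$\mathcal C(w)=\|\nabla U\|^2=\int wU\le\Big(\int w^2/V\Big)^{1/2}(b\,\mathcal C(w))^{1/2}.$$

So $\mathcal C(w)\le b\int w^2/V$, and Lemma 3 gives

$$\sqrt{8/(3b)}\,\|w\|^2\le\|\nabla w\|\Big(\int w^2/V\Big)^{1/2}.\tag{8}$$

The Gaussian $g(y)=\pi^{-1/4}e^{-y^2/2}$ satisfies $\int gg'=0$, $\int g'^2=\frac12$ and $\int e^{-jy}g^2\,dy=e^{j^2/4}$. Put $w_\tau=\psi\,g(\log V-\tau)$ and $P=\int V\psi^2$. Then

$$\int_{\mathbb R}e^\tau\|w_\tau\|^2d\tau=e^{1/4}P,\qquad \int_{\mathbb R}e^{2\tau}\!\int\frac{w_\tau^2}{V}\,dx\,d\tau=eP,$$

$$\int_{\mathbb R}\|\nabla w_\tau\|^2d\tau=\|\nabla\psi\|^2+\tfrac12\|\psi\nabla\log V\|^2 .$$

Multiply (8) for $w_\tau$ by $e^\tau$, integrate in $\tau$, and use Cauchy–Schwarz. ∎

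**Proposition 5.** *Let $d\in\{2,3\}$ and $\log V\in H^1\cap L^\infty(\Omega)$. Assume $\int V\chi^2\le\|\nabla\chi\|^2+2\|\chi\|^2$ for all $\chi\in H^1(\Omega)$. Then for $0\le\psi\in H^1\cap L^\infty(\Omega)$,*

$$\frac85\int V\psi^2\le\|\nabla\psi\|^2+\frac12\|\psi\nabla\log V\|^2+C_\Omega\|\psi\|^2,\tag{9}$$

*where $C_\Omega$ does not depend on $V$.*

*Proof.* Let $d=3$. Since $8/(3\sqrt e)=1.617\ldots$, we can fix $\epsilon>0$ with $\frac{8}{3\sqrt e}(1+\epsilon)^{-7}\ge\frac85$.

Near a boundary point, write $\partial\Omega$ as a graph over its tangent plane. Flatten it by the usual volume-preserving map, so that $\Omega$ corresponds locally to half of a ball $B_R$. For small $R$, the differential of this map and its inverse have norm at most $1+\epsilon$. Reflect $V$ evenly. Applying the hypothesis to each half of $\chi\in H^1_0(B_R)$, and then Poincaré's inequality, we get for small $R$

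$$\int_{B_R}V\chi^2\le(1+\epsilon)^3\|\nabla\chi\|^2 .$$

Choose a logarithmic cutoff $0\le\varrho\le1$, supported in $B_R$ and equal to $1$ on some $B_r$, with $\|\nabla\varrho\|_3$ so small that $\|U\nabla\varrho\|\le\epsilon\|\nabla U\|$ on $\dot H^1(\mathbb R^3)$. Taking $\chi=\varrho U$ shows that Lemma 4 applies on $B_r$ with $b=(1+\epsilon)^5$.

Now reflect $\psi$ evenly as well. Transforming back costs a factor $(1+\epsilon)^2$. Hence (9) holds without its last term whenever $\psi$ is supported in the neighbourhood corresponding to $B_r$. Interior points are treated in the same way, without reflection.

These neighbourhoods do not depend on $V$. Take a finite subordinate family of smooth $\varrho_j\ge0$ with $\sum\varrho_j^2=1$ on $\overline\Omega$. Sum the inequalities for $\varrho_j\psi$, using the IMS localization identity $\sum|\nabla(\varrho_j\psi)|^2=|\nabla\psi|^2+\psi^2\sum|\nabla\varrho_j|^2$.

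For $d=2$, run the same argument on $\Omega\times(\mathbb R/\mathbb Z)$, with $V$ and $\psi$ independent of the last variable. The hypothesis holds there by integration over slices. ∎

## 3. Approximate solutions

In Sections 3–5 we assume the hypotheses of Theorem 1. Let $A=-\Delta$ with Neumann conditions, $H_r=D((1+A)^{r/2})$, and $J=J_n=e^{-A/n}$. The operator $J$ is smoothing and has a positive symmetric kernel, and $J1=1$. In particular

$$(Jv)^2\le J(v^2/w)\,Jw\qquad(w>0).\tag{10}$$

We make the following choices.

- $X_n=\operatorname{span}\{\xi_1,\dots,\xi_n\}$, where $(\xi_j)$ is a $C^1$-dense sequence in the space of solenoidal $C_c^\infty(\Omega)$ fields.
- $\nu_n\in C^\infty(\mathbb R;[\nu_*,\nu^*])$, with $\nu_n\to\nu$ locally uniformly on $(0,\infty)$.
- $F_n\in C_c^\infty(\mathbb R)$ is obtained by mollifying $F$ at scale $1/n$ and cutting off at scale $n$. Then $F_n\to F$ in $C^1_{\rm loc}$, and the assumed bounds on $F$ hold uniformly in $n$.
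- $u_{0n}$ is the projection of $u_0$ onto $X_n$, and $\varphi_{0n}=J_n\varphi_0$.
- $\log\theta_{0n}\in C_c^\infty(\Omega)$, with $\theta_{0n}\to\theta_0$ and $\log\theta_{0n}\to\log\theta_0$ in $L^1$.

Omitting the index $n$ on the unknowns, we solve, with $u(t)\in X_n$,

$$
\begin{aligned}
&(u_t,\xi)=(u\otimes u+\nabla\varphi\otimes\nabla\varphi-\nu_n(\theta)Du,\nabla\xi)\qquad(\xi\in X_n),\\
&\varphi_t+u\cdot\nabla\varphi=-A\mu,\qquad \mu=A\varphi+F_n'(\varphi)-\theta,\\
&\theta_t+u\cdot\nabla\theta+\theta\Delta\mu+\kappa A\theta=f:=J\mathcal D,\qquad \mathcal D:=\nu_n(\theta)|Du|^2+|\nabla\mu|^2 .
\end{aligned}\tag{11}
$$

**Lemma 6.** *Problem (11) has a global solution with $\theta>0$ on $\overline\Omega\times[0,\infty)$. For $t>0$ we have $\varphi\in C^1_tH_3\cap C_tH_4$ and $\theta\in C^1_tH_2\cap C_tH_3$. The integral $\int\varphi$ and the energy, formed with $F_n$, are conserved.*

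*Proof. Local existence.* With $z=\theta e^\varphi$, the last two lines of (11) become

$$
\begin{aligned}
\varphi_t+A^2\varphi&=A\big(ze^{-\varphi}-F_n'(\varphi)\big)-u\cdot\nabla\varphi,\\
z_t+\kappa Az&=-(u+2\kappa\nabla\varphi)\cdot\nabla z+\kappa(|\nabla\varphi|^2-\Delta\varphi)z+e^\varphi f .
\end{aligned}
$$

For $d\le3$, $H^2$ is an algebra and acts on $H^1$ by multiplication. Hence the right-hand sides for $(u,\varphi,z)$ are Lipschitz from bounded subsets of $\mathcal Y=X_n\times H_3\times H_2$ into $\mathcal X=X_n\times L^2\times H^1$.

The linear part is sectorial on $\mathcal X$, and $\mathcal X^{9/10}=X_n\times H_{3.6}\times H_{2.8}\subset\mathcal Y$. Semilinear theory [H, Theorems 3.3.3, 3.3.4, 3.5.2] gives a maximal solution that is continuous in $\mathcal X^{9/10}$. For $t>0$ it is $C^1$ with values in every $\mathcal X^\alpha$, $\alpha<1$, which yields the stated regularity. It continues as long as it stays bounded in $\mathcal Y$.

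Since $H^{3.6}\subset W^{2,\infty}$ and $f\ge0$, the maximum principle gives $z>0$. Testing the four equations of (11) by $u$, $\mu$, $\varphi_t$ and $1$ gives conservation of energy, because $\int f=\int\mathcal D$. Conservation of $\int\varphi$ is immediate.

*Global bound.* In this step constants may depend on $n$ and $T$. The energy bounds $u$ in $C^2(\overline\Omega)$, $\varphi$ in $H^1$, and $\mu$ in $(H^2)^*$.

Put $a=\Delta\mu$ and $b=u\cdot\nabla\varphi$, so that $\varphi_t=a-b$. Since $u$ has compact support, $a,b\in H_2$. We use a cancellation related to the one in [ERS2]. We have

$$\mu_t=(A+F_n'')(a-b)+\kappa A\theta+\theta a+u\cdot\nabla\theta-f,\qquad A\theta=A^2\varphi+AF_n'(\varphi)+a .$$

For $y=1+\|\nabla\mu\|^2+\kappa\|A\varphi\|^2$ the terms $\kappa(Aa,A\varphi)$ cancel, and

$$
\begin{aligned}
\tfrac12y'+\|\nabla a\|^2+\int(\kappa+\theta)a^2={}&(\nabla a,\nabla b-\kappa F_n''\nabla\varphi+\theta u)-(a,F_n''(a-b))\\
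&-\kappa(A\varphi,Ab)+(a,f).
\end{aligned}
$$

The terms on the right are controlled by the following bounds:

- $\|b\|_{H^1}^2+\|\theta\|^2\le Cy$ and $\|a\|^2\le\|\nabla a\|\|\nabla\mu\|$;
- $|(A\varphi,Ab)|\le Cy$, because $(\Delta\varphi,u\cdot\nabla\Delta\varphi)=0$;
- $|(a,f)|=|(\mu,AJ\mathcal D)|\le C\|\mathcal D\|_1\le Cy$.

Thus $y'+\|\nabla a\|^2\le Cy$. It follows that $y$, $\|\theta\|$ and $\|f\|_{H^1}$ are bounded, and that $a\in L^2_tH^1$.

Next take the $\dot H^1$ product of the heat equation with $A\theta$:

$$\tfrac{d}{dt}\|A\theta\|^2\le C\|\theta a+u\cdot\nabla\theta-f\|_{H^1}^2\le C(1+\|a\|_{H^1}^2)(1+\|A\theta\|^2).$$

So $\theta$ is bounded in $H_2$. Then $A\varphi=\mu+\theta-F_n'(\varphi)$ is bounded in $H^1$, and the solution is bounded in $\mathcal Y$. ∎

## 4. The weighted entropy estimate

From now on $C$ depends on $T$ and the data, but not on $n$. The solutions of (11) satisfy

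$$s_t+u\cdot\nabla s-\kappa\Delta\ell=\kappa|\nabla\ell|^2+f/\theta,\qquad s=\varphi+\ell .\tag{12}$$

The conservation laws, the integral of (12) and $\ell\le\theta$ give

$$\sup_{t\le T}\big(\|u\|+\|\varphi\|_{H^1}+\|\theta\|_1+\|\ell\|_1\big)+\int_{\Omega_T}\big(|\nabla\ell|^2+f/\theta\big)\le C.\tag{13}$$

By (10), for $\zeta\ge0$,

$$\int\zeta\frac f\theta=\int\mathcal D\,J(\zeta/\theta)\ge\int\frac{\mathcal D}{J\theta}\,(J\sqrt\zeta)^2 .\tag{14}$$

In particular $\|\nabla\mu\|_1^2\le\|\theta\|_1\int f/\theta$. Since $\int\mu=\int(F_n'(\varphi)-\theta)$ is bounded, $\mu$ is bounded in $L^2(0,T;W^{1,1})$.

### The potential of the temperature

Let $\Phi=(1+A)^{-1}\theta\ge0$. Test its equation by $\chi^2/(1+\Phi)$ and use Young's inequality. This classical ground-state argument gives

$$\int\frac{\theta}{1+\Phi}\chi^2\le\|\nabla\chi\|^2+\|\chi\|^2\qquad(\chi\in H^1).\tag{15}$$

The same inequality holds for the pair $(J\theta,J\Phi)$, since $J$ commutes with $A$.

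We have $(1+A)(\varphi-\Phi)=\mu+\varphi-F_n'(\varphi)$. The right side is bounded in modulus by $g=|\mu|+C(1+|\varphi|^\gamma)$. Moreover $\|g\|_{W^{1,1}}\le C(1+\|\mu\|_{W^{1,1}})$, because $H^1\subset L^{2\gamma-2}$.

The kernel of $(1+A)^{-1}$ is at most $C/|x-y|$, by the Gaussian bound for the Neumann heat kernel [D, Theorem 3.2.9]. Extend $g$ to $\mathbb R^d$ and use Hardy's inequality $\int|g(y)|\,|x-y|^{-1}dy\le\|\nabla g\|_1/(d-1)$. With $K(t)=C_0(1+\|\mu(t)\|_{W^{1,1}})$ and a suitable $C_0\ge1$, we obtain

$$\|\varphi-\Phi\|_\infty\le K,\qquad \|\mu-F_n'(\varphi)\|_{3/2}\le CK,\qquad\int_0^TK^2\,dt\le C.\tag{16}$$

**Proposition 7.** *Let $\eta=1/2000$ and $S=\eta^{-1}+s_+$. Then, uniformly in $n$,*

$$\int_{\Omega_T}S^{2+2\eta}\Big(|\nabla\ell|^2+\frac f\theta\Big)+\int_{\Omega_T}\theta\,(1+|\varphi|+\ell_+)^{1+2\eta}\le C.\tag{17}$$

*Proof.* By (13), $\|S\|_6\le C$. Fix $t>0$. Let $\|\cdot\|_*$ and $(\cdot,\cdot)_*$ denote the norm and product of $L^2(S^{2\eta}dx)$, and put

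$$X=S\nabla\ell,\qquad Y=\nabla S,\qquad N=\|X\|_*^2+\|Y\|_*^2,\qquad P=\int\theta S^{1+2\eta}.$$

Note that $Y=\mathbf 1_{\{s>0\}}(\nabla\varphi+\nabla\ell)$ and $|\nabla\ell|\le\eta|X|$.

*Step 1: the elliptic equation.* Test $A\varphi=\theta+\mu-F_n'(\varphi)$ by $S^{1+2\eta}$, which is bounded in $L^3$. By (16), $(1+2\eta)(Y,\nabla\varphi)_*\le P+CK$. Hence

$$\|Y\|_*^2\le P+\eta N+CK.\tag{18}$$

*Step 2: the Hardy inequality.* Let $V=\theta/(S+K)$. Where $\theta\ge1$ we have $S+K\ge1+\varphi+K\ge1+\Phi$. Elsewhere $V\le1$. By (15), $V$ satisfies the hypothesis of Proposition 5. We apply that proposition with $\psi=S^{1+\eta}$ and estimate its terms.

Since $KS^{2\eta}\le\eta S^{1+2\eta}+CK^2$,

$$\int V\psi^2\ge P-K\int\theta S^{2\eta}\ge(1-\eta)P-CK^2 .$$

Also $\|\psi\|\le C$ and $\|\nabla\psi\|^2=(1+\eta)^2\|Y\|_*^2\le\|Y\|_*^2+3\eta N$.

Finally, $\psi\nabla\log V=S^\eta(X-Y+Z)$ with $Z=KY/(S+K)$. Because $S^{2\eta}K^2/(S+K)^2\le K^{2\eta}$,

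$$\|Z\|_*^2\le2K^{2\eta}\|\nabla\varphi\|^2+2\eta^2N .$$

Therefore

$$\|\psi\nabla\log V\|^2\le(1+\eta)\|X-Y\|_*^2+\tfrac2\eta\|Z\|_*^2\le\|X-Y\|_*^2+6\eta N+CK^2 .$$

Now (9) reads

$$\tfrac85(1-\eta)P\le\|Y\|_*^2+\tfrac12\|X-Y\|_*^2+6\eta N+CK^2 .\tag{19}$$

*Step 3: coercivity.* Inequalities (18) and (19) give $\frac35\|Y\|_*^2\le\frac12\|X-Y\|_*^2+10\eta N+CK^2$. That is,

$$\|X\|_*^2-2(X,Y)_*\ge\tfrac15\|Y\|_*^2-20\eta N-CK^2 .$$

By Young's inequality, the left side is also at least $\frac12\|X\|_*^2-2\|Y\|_*^2$. Average these two bounds with weights $\frac{20}{21}$ and $\frac1{21}$, and use $2|(X,Y)_*|\le N$:

$$\|X\|_*^2-(2+2\eta)(X,Y)_*\ge\big(\tfrac1{42}-21\eta\big)N-CK^2\ge\tfrac{N}{100}-CK^2 .\tag{20}$$

*Step 4: integration in time.* Let $h(r)=\int_0^r(\eta^{-1}+\tau_+)^{2+2\eta}d\tau$. Multiplying (12) by $h'(s)=S^{2+2\eta}$ gives

$$\frac d{dt}\int h(s)=\kappa\big(\|X\|_*^2-(2+2\eta)(X,Y)_*\big)+\int S^{2+2\eta}\frac f\theta .$$

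Since $|h(s)|\le C(|s|+S^4)$, the integral $\int h(s)$ is bounded on $[0,T]$. So (20) and (16) bound $\int_0^TN\,dt$ and the first term of (17). Then (19) bounds $\int_0^TP\,dt$.

Where $\theta\ge1$, (16) and $\Phi\ge0$ give $1+|\varphi|+\ell_+\le S+2K$. Where $\theta<1$, the second integrand in (17) is at most $(1+|\varphi|)^2$. This bounds the second term. ∎

## 5. Proof of Theorem 1

We restore the index $n$ and pass to subsequences, diagonally in $T$.

**Step 1: standard convergences.** By (14), the fields

$$G_n=\big(\sqrt{\nu_n(\theta_n)}\,Du_n,\ \nabla\mu_n\big)\big/\sqrt{J_n\theta_n}$$

are bounded in $L^2(\Omega_T)$. Hence $Du_n$ is bounded in $L^2_tL^1$, and each $\frac d{dt}(u_n,\xi_j)$, $n\ge j$, is bounded in $L^2(0,T)$. Also $\partial_t\varphi_n$ is bounded in $L^2_t(H^3)^*$, $s_n$ in $L^2_tH^1$, and $\partial_ts_n$ in $L^1_t(H^3)^*$.

The Arzelà–Ascoli theorem and the Aubin–Lions–Simon lemma [S, Corollary 4] give

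$$u_n\to u\ \text{in }C_w([0,T];L^2),\qquad\varphi_n\to\varphi\ \text{in }C_w([0,T];H^1)\cap C([0,T];L^{\gamma+1}),$$

and $s_n\to s$ in $L^2(\Omega_T)$. We may also assume $\mu_n\rightharpoonup\mu$ in $L^2_tL^{3/2}$.

Thus $\ell_n\to\ell:=s-\varphi$ a.e. and weakly in $L^2_tH^1$. Put $\theta=e^\ell$. By (17), $\theta_n(1+|\varphi_n|)$ is equi-integrable. Indeed, it is at most $ke^k$ where $1+|\varphi_n|+(\ell_n)_+\le k$, and its integral over the remaining set is at most $Ck^{-2\eta}$. By Vitali's theorem,

$$\theta_n,\quad\theta_n\varphi_n,\quad F_n(\varphi_n),\quad F_n'(\varphi_n),\quad F_n'(\varphi_n)\varphi_n$$

converge in $L^1(\Omega_T)$ to their pointwise limits.

**Step 2: strong convergence of $\nabla\varphi_n$.** Let $g_n=\mu_n+\theta_n-F_n'(\varphi_n)$. By Step 1, $g_n\rightharpoonup g=\mu+\theta-F'(\varphi)$ in $L^1(\Omega_T)$, $g\varphi\in L^1(\Omega_T)$, and

$$\int_{\Omega_T}|\nabla\varphi_n|^2=\int_{\Omega_T}g_n\varphi_n\to\int_{\Omega_T}g\varphi .$$

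Test $A\varphi_n=g_n$ by the truncation of $\varphi$ at $\pm k$. Letting $n\to\infty$ and then $k\to\infty$ gives $\int_{\Omega_T}|\nabla\varphi|^2=\int_{\Omega_T}g\varphi$. Hence $\nabla\varphi_n\to\nabla\varphi$ in $L^2(\Omega_T)$.

**Step 3: strong convergence of $u_n$.** Fix $k\ge1$ and a time at which $K_n(t)\le k$. We omit $n$ for the moment and put $\Psi=\Phi+k$.

Where $\theta\ge e^{2k}$ we have $S\ge\varphi+2k\ge\Psi$. Hence $\theta\Psi^2/S^2\le\theta+e^{2k}\Psi^2$ everywhere. By (10), and since $(J\Psi)^2\ge k(1+J\Phi)\ge1$,

$$W:=\frac1{J(S^2/\theta)}\le\frac{J(\theta\Psi^2/S^2)}{(J\Psi)^2}\le\frac1k\,\frac{J\theta}{1+J\Phi}+e^{2k}J(\Psi^2).$$

By (16), $\|\Psi\|_6\le C_k$. With (15) this gives

$$\int W\chi^2\le k^{-1}\|\chi\|_{H^1}^2+C_k\|\chi\|_3^2 .\tag{21}$$

Moreover, by the symmetry of $J$,

$$\nu_*\int|Du|^2/W\le\int S^2f/\theta.\tag{22}$$

Extend $u$ by zero and let $R_h=(1-h^2\Delta)^{-1}$ on $\mathbb R^d$, $0<h\le1$. Put $B=h^2D(R_hu)$. Plancherel's theorem gives $\|B\|\le h\|u\|$ and $\|\nabla B\|\le\|u\|$, so $\|B\|_3^2\le Ch$. Since $\operatorname{div}u=0$, Cauchy–Schwarz with (21) and (22) yields

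$$\|u-R_hu\|^2\le(u,u-R_hu)=2(Du,B)\le C\Big(\int S^2f/\theta\Big)^{1/2}(k^{-1}+C_kh)^{1/2}.$$

The times with $K_n(t)>k$ have measure at most $Ck^{-2}$. Therefore (13) and (17) imply

$$\sup_n\int_0^T\|u_n-R_hu_n\|^2dt\le Ck^{-2}+C(k^{-1}+C_kh)^{1/2}.$$

As $k$ is arbitrary, the left side tends to $0$ as $h\to0$.

For fixed $h$, the operator $R_h$ is compact on $L^2(\Omega)$, so $R_hu_n\to R_hu$ in $L^2(\Omega_T)$ by Step 1. Hence $u_n\to u$ in $L^2(\Omega_T)$.

**Step 4: the limit.** We have $\sqrt{J_n\theta_n}\to\sqrt\theta$ in $L^2(\Omega_T)$, and $\nu_n(\theta_n)\to\nu(\theta)$ boundedly a.e. Multiplying the weakly convergent $G_n$ by these factors shows that $Du_n$, $\nu_n(\theta_n)Du_n$ and $\nabla\mu_n$ converge weakly in $L^1$ to $Du$, $\nu(\theta)Du$ and $\nabla\mu$. This includes the zero extension of $u$. It also shows that

$$G_n\rightharpoonup(\sqrt{\nu(\theta)}Du,\nabla\mu)/\sqrt\theta\quad\text{in }L^2(\Omega_T).$$

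The regularity required in the Definition follows, as do (3) and (4).

For (5), test (12) by $\zeta\ge0$ and use (14). Since $J_n\sqrt\zeta\to\sqrt\zeta$ boundedly and in measure, weak lower semicontinuity applies to $G_nJ_n\sqrt\zeta$ and to $\sqrt\zeta\,\nabla\ell_n$. All other terms converge for a.e. $t$.

By Steps 2 and 3, (2) holds with $m=0$ for each $\xi_j$, hence for all solenoidal $\xi\in C_c^\infty(\Omega)$. Now let $\xi\in C^1(\overline\Omega)$ be solenoidal and vanish on $\partial\Omega$, and extend it by zero. Let $\Gamma_h$ be the flow of a smooth, compactly supported extension of the outer normal. The Piola transforms

$$(\det\nabla\Gamma_h)(\nabla\Gamma_h)^{-1}\,\xi\circ\Gamma_h$$

are solenoidal and compactly supported in $\Omega$, and they converge to $\xi$ weakly-$*$ in $W^{1,\infty}$ as $h\downarrow0$. We mollify them. As the stress lies in $L^1$, (2) holds for $\xi$. Time-dependent test fields follow by Riemann sums.

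Finally, every term of the energy density converges in $L^1(\Omega_T)$, and the initial energies converge. So Lemma 6 gives $E(t)=E(0)$ for a.e. $t$. The integrability claim follows from (17) and Fatou's lemma. ∎

## 6. Proof of Theorem 2

We use the relative energy of [L], including its correction by a negative norm. We treat the heat flux by separating temperatures near $\tilde\theta$ from the rest, in the spirit of [FN].

Tildes refer to the classical solution, and a dot denotes $\partial_t+\tilde u\cdot\nabla$. Differential inequalities are meant integrated over $(0,t)$, and constants may depend on both solutions. Put

$$v=u-\tilde u,\quad\psi=\varphi-\tilde\varphi,\quad y=\log(\theta/\tilde\theta),\quad\rho=\sigma(\theta)-\sigma(\tilde\theta),\quad w=\mu+\theta,\quad q=\kappa\nabla\ell,$$

$$\Lambda=Q(\theta)-Q(\tilde\theta)-\tilde\theta\rho,\qquad\mathcal F=F(\varphi)-F(\tilde\varphi)-F'(\tilde\varphi)\psi,$$

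$$r_\sigma=\rho-\sigma'(\tilde\theta)(\theta-\tilde\theta),\qquad r_F=F'(\varphi)-F'(\tilde\varphi)-F''(\tilde\varphi)\psi .$$

**Elementary bounds.** Since $\Lambda=\int_{\tilde\theta}^\theta(r-\tilde\theta)\sigma'(r)\,dr$, we have

$$\Lambda\ge cy^2\ \text{ if }|y|\le1,\qquad\Lambda\ge c(1+\theta^{1+\delta}+|\sigma(\theta)|)\ \text{ if }|y|\ge1.$$

Let $\hat y$ be the truncation of $y$ at $\pm1$. Considering the two regions separately, and using that $\int\Lambda$ is bounded in time, we get

$$|r_\sigma|+e^y(\nu-\tilde\nu)^2+|e^y-1-\hat y|\le C\Lambda,\qquad\|e^y-1\|_1^2+\|\rho\|_1^2\le C\int\Lambda .\tag{23}$$

Also $\mathcal F+\lambda\psi^2\ge\frac\lambda2\psi^2$ and $|r_F|\le C(\mathcal F+\lambda\psi^2)$. For the last bound use $F\in C^{2,1}_{\rm loc}$ where $|\psi|\le1$, and $|F'|\le C(1+|F|)$ elsewhere.

**The relative energy.** With $\bar m=\frac12\operatorname{tr}m(\overline\Omega)$, let

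$$
\begin{aligned}
\mathcal R_0&=\bar m+\int\tfrac12|v|^2+\tfrac12|\nabla\psi|^2+\mathcal F+\Lambda\\
&=E+\bar m-\tilde E-\int\big(\tilde u\cdot v+\tilde\mu\psi+\tilde\theta(s-\tilde s)\big).
\end{aligned}
$$

Put $\mathbb M=v\otimes v+\nabla\psi\otimes\nabla\psi+m$. Test (2), (3) and (5) by $\tilde u$, $\tilde\mu$ and $\tilde\theta$, and use the equations of the classical solution:

$$
\begin{aligned}
-\tfrac d{dt}\!\int\tilde u\cdot v&=\int(\nu+\tilde\nu)Du:D\tilde u-2\tilde\nu|D\tilde u|^2-\tilde w\,v\cdot\nabla\tilde\varphi-(\mathbb M+2\nabla\tilde\varphi\otimes\nabla\psi):D\tilde u,\\
-\tfrac d{dt}\!\int\tilde\mu\psi&=\int-\psi\dot{\tilde\mu}-\varphi\,v\cdot\nabla\tilde\mu+\nabla(\mu-\tilde\mu)\cdot\nabla\tilde\mu,\\
-\tfrac d{dt}\!\int\tilde\theta(s-\tilde s)&\le\int-(\psi+\rho)\dot{\tilde\theta}-(\varphi+\rho)\,v\cdot\nabla\tilde\theta+(q-\tilde q)\cdot\nabla\tilde\theta-\tilde\theta(\Sigma-\tilde\Sigma).
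\end{aligned}
$$

Since $\tilde w=-\Delta\tilde\varphi+F'(\tilde\varphi)$, integration by parts and (4) give

$$\int\psi\dot{\tilde w}+2\nabla\tilde\varphi\otimes\nabla\psi:D\tilde u=\int\nabla\psi\cdot\nabla\dot{\tilde\varphi}+F''(\tilde\varphi)\psi\dot{\tilde\varphi}=\int(w-\tilde w-r_F)\dot{\tilde\varphi}.$$

Moreover $\dot{\tilde\varphi}=\Delta\tilde\mu=\operatorname{div}\tilde q+\tilde\Sigma-\sigma'(\tilde\theta)\dot{\tilde\theta}$. Adding the three relations and using (6), we obtain

$$\mathcal R_0'+I_\nu+I_\mu+I_\kappa\le\int-\mathbb M:D\tilde u-\psi\,v\cdot\nabla\tilde w-\rho\,v\cdot\nabla\tilde\theta+r_F\dot{\tilde\varphi}-r_\sigma\dot{\tilde\theta},\tag{24}$$

where

$$
\begin{aligned}
I_\nu&=\int e^{-y}\nu|Du|^2+e^y\tilde\nu|D\tilde u|^2-(\nu+\tilde\nu)Du:D\tilde u,\\
I_\mu&=\int e^{-y}|\nabla\mu-e^y\nabla\tilde\mu|^2,\\
I_\kappa&=\int\tilde\theta\kappa|\nabla y|^2+\kappa\nabla\tilde\theta\cdot\nabla y+(e^y-1)\operatorname{div}(\tilde\kappa\nabla\tilde\theta).
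\end{aligned}
$$

**The dissipative terms.** Completing the square and using (23) gives

$$I_\nu\ge-\int e^y\frac{(\nu-\tilde\nu)^2}{4\nu}|D\tilde u|^2\ge-C\int\Lambda.$$

In $I_\kappa$, replace $e^y-1$ by $\hat y$ using (23), and integrate that term by parts:

$$I_\kappa\ge\int\tilde\theta\kappa|\nabla y|^2+(\kappa-\tilde\kappa\mathbf 1_{\{|y|<1\}})\nabla\tilde\theta\cdot\nabla y-C\Lambda .$$

Let $z=(e^{\beta y/2}-1)_+$. Then

$$(\kappa-\tilde\kappa\mathbf 1_{\{|y|<1\}})^2/\kappa\le C\Lambda+C\kappa_1z^2,\qquad\kappa_1|\nabla z|^2\le C\kappa|\nabla y|^2,\qquad z\le|e^y-1|.$$

Young's inequality, Ehrling's inequality $\|z\|^2\le\epsilon\|\nabla z\|^2+C_\epsilon\|z\|_1^2$ and (23) now give

$$I_\kappa\ge c\|\nabla y\|^2-C\int\Lambda.$$

The right side of (24) also requires a bound on $\|\rho\|$. If $\delta>0$, then $\rho^2\le C\Lambda$, because $2\delta\le1+\delta$. If $\delta=0$, then $\rho=y$, and $\|\rho\|^2\le\epsilon\|\nabla y\|^2+C_\epsilon\int\Lambda$ by Ehrling's inequality and (23).

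**The nonconvex part.** Let $\mathcal B=(1+A)^{-j}$ with $2j>1+d/2$, so that $\mathcal B$ maps $L^2$ into $C^1(\overline\Omega)$. By Ehrling's inequality we can fix $M$ with $\lambda\|\psi\|^2\le\frac14\|\nabla\psi\|^2+M\|\mathcal B\psi\|^2$. Then

$$\mathcal R:=\mathcal R_0+M\|\mathcal B\psi\|^2\ge\bar m+\int\tfrac12|v|^2+\tfrac14|\nabla\psi|^2+(\mathcal F+\lambda\psi^2)+\Lambda .$$

We have $\|\nabla(\mu-\tilde\mu)\|_1\le CI_\mu^{1/2}+C\|e^y-1\|_1$. So (3) and (23) give

$$M\tfrac d{dt}\|\mathcal B\psi\|^2=2M\int\big(\varphi v+\psi\tilde u-\nabla(\mu-\tilde\mu)\big)\cdot\nabla\mathcal B^2\psi\le I_\mu+C\mathcal R .$$

Adding this to (24) yields $\mathcal R(t)\le C\int_0^t\mathcal R$. By Gronwall's lemma, $\mathcal R=0$. Thus $m=0$, $u=\tilde u$, $\varphi=\tilde\varphi$ and $\theta=\tilde\theta$, and (4) gives $\mu=\tilde\mu$. ∎

## 7. Growing coefficients

**Proposition 8.** *Let $d\ge2$, $\beta\in[0,2]$, $\delta\ge0$ and $\max\{\beta,\delta\}>(d-2)/2$. Let $F\in C^2$ with $F''\ge-\lambda$. Suppose that $u_n(t)\in H^1_0$, that $\varphi_n(t)\in H^2\cap L^\infty$, that (4) holds, and that*

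$$\sup_t\Big(\|u_n\|+\|\varphi_n\|_{H^1}+\|\theta_n\|_{1+\delta}+\Big|\int\mu_n\Big|\Big)+\int_0^TN_n\,dt\le C,$$

*where $N_n=\int|\nabla\theta_n^{\beta/2}|^2+(|Du_n|^2+|\nabla\mu_n|^2)/\theta_n$. Then $|u_n|^2+|\nabla\varphi_n|^2$ is equi-integrable on $\Omega_T$.*

For $\kappa_1>0$ these are the energy and entropy bounds of [L, §3.2], and equi-integrability is what removes $m$ there. The condition is strictly weaker than (7), since (7) together with $\beta\le(d-2)/2$ forces $\delta>d/2$.

*Proof.* The times with $N_n(t)>k$ contribute at most $C/k$ to the integral. It therefore suffices to bound $u_n(t)$ and $\nabla\varphi_n(t)$ in some $L^{2+\epsilon}$ at the remaining times, by constants depending on $k$.

At those times $\theta_n$ is bounded in $L^r$ for some $r>d/2$. This follows either from the $L^{1+\delta}$ bound or from Sobolev's inequality for $\theta_n^{\beta/2}$. By Hölder's inequality, $Du_n$ and $\nabla\mu_n$ are bounded in $L^{2r/(r+1)}$, and $\frac{2r}{r+1}>\frac{2d}{d+2}$. The Korn and Sobolev–Poincaré inequalities then bound $u_n$ and $\mu_n$ in $L^{2+\epsilon}$.

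Let $a=\min\{r,2\}>\frac{2d}{d+2}$. The function $G(y)=F'(y)+\lambda y$ is nondecreasing, and

$$-\Delta\varphi_n+G(\varphi_n)=\theta_n+\mu_n+\lambda\varphi_n.$$

Test this by $G(\varphi_n)(\tau+G(\varphi_n)^2)^{(a-2)/2}$ and let $\tau\downarrow0$. This bounds $G(\varphi_n)$, and hence $\Delta\varphi_n$, in $L^a$. Elliptic regularity bounds $\nabla\varphi_n$ in $W^{1,a}\subset L^{2+\epsilon}$. ∎

**What is not proved.** In three dimensions we do not remove the defect measure for growing coefficients with $0<\max\{\beta,\delta\}\le\frac12$. Theorem 1 also does not cover potentials of faster than quintic growth in three dimensions.
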